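# Exactly minimax wavelet regression with an unknown variance function and two moments

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider equispaced regression in which the noise law and the link between mean and variance are unknown. We construct one estimator, with no tuning parameter, that attains the rate $n^{-2m/(2m+1)}$ on Besov balls whenever the noise variances are bounded. If the squared errors are uniformly integrable, it also attains the exact asymptotic minimax risk, which we identify. The matching lower bound holds in every natural exponential family, even when the family and the Besov ball are known.

## 1. Introduction

We observe
$$X_t=f(t/n)+\varepsilon_t,\qquad t=1,\dots,n,$$
with independent centred errors. The risk is $E\|\hat f-f\|^2$, with the norm of $L^2[0,1]$. For Besov parameters $m>0$ and $0<p,q\le\infty$, put
$$r=\frac{2m}{2m+1},\qquad s=m+\frac12-\frac1p .$$

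Fryzlewicz [8, Theorem 3] assumes $\operatorname{Var}\varepsilon_t=h(f(t/n))$ with $h$ unknown. His data-driven wavelet-Fisz estimator has risk $O((\log n/n)^r)$ on Besov balls. Among other conditions, $f$ must have bounded variation and be bounded away from zero, $h$ must be positive, monotone and Lipschitz, and the errors must have moments of all orders.

### Previous results

*Rates.* Brown, Cai and Zhou [3] attain $n^{-r}$ adaptively, over a range of Besov classes, in a known exponential family. Liautaud, Gaillard and Wintenberger [12] adapt to smoothness and noise level for $m>1/p$, with random design and sub-exponential noise. Li and Neykov [11] obtain minimax rates under two moments, with random design, a known function class and a known variance bound. The median methods of [1, 2] allow heavy tails but need symmetric or median-zero noise.

*Constants on Besov balls.* Donoho and Johnstone [6] described the minimax risk in homoscedastic Gaussian noise. Zhang [17] attained it adaptively in white noise, for all balls with $s>0$. For non-Gaussian errors, Neumann and Spokoiny [15] and Averkamp and Houdré [1] match the Gaussian risk of the best soft thresholds. They require, respectively, all moments and more than six moments. That benchmark is not the minimax risk over all estimators.

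*Constants under heteroscedasticity.* Efromovich and Pinsker [7] and Galtchouk and Pergamenshchikov [9] attain Pinsker's constant adaptively. The latter allow the variance to depend on $f$ and assume four moments. These results concern Sobolev ellipsoids, where linear estimators suffice.

### What is new

A single estimator, which knows neither $h$, the noise law nor the Besov ball, has the following properties.

1. It removes the logarithm from [8] assuming only bounded variances (Theorem 1). Skewed and heavy-tailed errors are allowed.
2. It attains the exact minimax risk, constant included, for all $p,q$ with $s>0$ (Theorems 2 and 3). This needs only continuity of $h$ and uniformly integrable squared errors. The condition $s>0$ cannot be relaxed.
3. In Poisson, gamma and all other natural exponential families, it is asymptotically as good in the minimax sense as any estimator that knows the family and the ball.

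To my knowledge, exact adaptive minimaxity across the Besov scale was previously known only for homoscedastic Gaussian noise.

The estimator differs from that of [8] and never estimates $h$. It regresses held-out wavelet coefficients on functions of training coefficients. This combines empirical Bayes by regression on replicates [10], linear aggregation [13], medians of means [14] and level-dependent thresholds [5]. As in [6, 17], exact constants refer to the wavelet sequence norm. We do not quantify the $o(\cdot)$ terms.

## 2. The estimator and the results

### Notation

Fix a Lipschitz Cohen–Daubechies–Vial wavelet basis of $L^2[0,1]$ [4]. It consists of wavelets $\psi_{jk}$, with $j\ge j_0$ and $0\le k<2^j$, and $2^{j_0}$ scaling functions, which we call level $j_0-1$. Put $x_{jk}=k2^{-j}$. We use two standard properties.

* **(W1)** $\psi_{jk}$ vanishes where $|x-x_{jk}|>c2^{-j}$. It is bounded by $c2^{j/2}$ and has Lipschitz constant at most $c2^{3j/2}$.
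* **(W2)** For $J\ge j_0$, the projection $\Pi_J$ onto the levels below $J$ fixes constants. Its kernel is bounded in absolute value by $c2^J\mathbf 1\{|x-y|\le c2^{-J}\}$.

Let $\theta_{jk}=\langle f,\psi_{jk}\rangle$ and
$$[f]_\ell=\big\|(2^{js}\|\theta_j\|_p)_{j\ge\ell}\big\|_q,\qquad [f]=[f]_{j_0}.$$
For a sufficiently regular basis, $[f]$ is the usual Besov seminorm.

Unless stated otherwise, **$s>0$**, $C>0$ is fixed, and $\sigma_t^2:=\operatorname{Var}\varepsilon_t\le\sigma^2$. The error laws may depend on $n$, which is always taken sufficiently large. Constants $c$ depend only on the basis and on $m,p,C,\sigma$.

### The estimator

Let $J=\lceil\log_2n\rceil$, let $K$ be the least power of two with $K\ge J$, and let $N=\lfloor n/(K+1)\rfloor$. Then $n/(NK)\to1$.

**Split.** Each bin $I_i=((i-1)/N,i/N]$ contains at least $K+1$ design points. Use the first $K$ for training and the next for validation.

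**Transform.** For $a\in\mathbb R^N$ and levels $j<J$, set
$$(Ta)_{jk}=\sqrt n\sum_i a_i\int_{I_i}\psi_{jk}.$$
Let $Z$ be $T$ applied to the validation observations.

For $B\in\{1,2,4,\dots,K\}$, divide the training points of each bin into $B$ groups of equal size. Let $Y^{B,\beta}$ be $T$ applied to the means of the $\beta$-th groups. Let $Y^B$ be the coordinatewise lower median of $Y^{B,1},\dots,Y^{B,B}$, and put $Y=Y^1$.

**Regress.** Let $\mathcal V$ be the span of the following vectors. Each is supported on one level $j<J$, and we give its $k$-th entry.

* $Y_{jk}$.
* $Y^B_{jk}\mathbf 1\{|Y^B_{jk}|>2^i\}$, for all $B$ and all integers $0\le i\le K$.
* $\mathbf 1\{x_{jk}\in A\}\,(1-|KY_{jk}-i|)_+$, for $j\ge j_0$, integers $|i|\le K^2$, and dyadic intervals $A$ of length $1/K$.

Dyadic intervals are closed on the left and open on the right. Note that $\dim\mathcal V=O(K^4)$. With $\Pi_{\mathcal V}$ the orthogonal projection, define
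$$\hat f=n^{-1/2}\sum_{j<J}\sum_k(\Pi_{\mathcal V}Z)_{jk}\,\psi_{jk}.$$

### The rate

We measure discretisation error by an averaged modulus of continuity [16]:
$$\tau_n(f)^2=\int_0^1\sup_{y:\,|y-x|<1/N}|f(y)-f(x)|^2\,dx .$$
Call a class $\mathcal F$ *well sampled* if $\sup_{\mathcal F}\tau_n(f)^2=o(n^{-r})$. Some condition of this kind is needed, since for $m<1/p$ the Besov norm does not control point values. Lemma 7 shows that the two usual settings are well sampled:

* functions of uniformly bounded total variation, as in [8];
* uniformly bounded continuous functions with $[f]\le C$, when $m>1/p$.

**Theorem 1.** There are constants $c,n_0$ such that, for $n\ge n_0$, all $f$ with $[f]\le C$, and all independent centred errors with variances at most $\sigma^2$,
$$E\|\hat f-f\|^2\le c\,\{n^{-r}+\tau_n(f)^2\}.$$

### The constant

Let $G$ be standard normal and let $U\sim\pi$ be independent of $G$. For $w\ge0$, the scalar Bayes risk is
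$$b(\pi,w)=\inf_\delta E\{\delta(U+\sqrt w\,G)-U\}^2\le w .$$

A *family* assigns a law $\pi_{l,x}$ on $\mathbb R$ to each $l\in\mathbb Z$ and $x\in[0,1)$. For each $l$, the map $x\mapsto\pi_{l,x}$ must be constant on the cells of some finite dyadic partition. Let $a_l$ be the $L^p$ norm of a random variable with law $\int_0^1\pi_{l,x}\,dx$. The family is *$C$-admissible* if
$$\big\|(2^{l(m+1/2)}a_l)_{l\in\mathbb Z}\big\|_q\le C .$$
For measurable $v:[0,1]\to[0,\sigma^2]$, its *value* is
$$\sum_l2^l\int_0^1b(\pi_{l,x},v(x))\,dx.$$
Let $\Gamma(C,v)$ be the supremum of the values of $C$-admissible families, and put
$$R_n(v)=n^{-1}\,\Gamma(C\sqrt n,v).$$
This is a spatially varying version of the variational problem in [6]. By Lemma 5, $n^rR_n(v)$ is a continuous periodic function of $\log n$. It is positive unless $v=0$ almost everywhere.

**Theorem 2.** Let the regression functions $f_n$ satisfy $[f_n]_\ell\le C$ for a fixed $\ell$, and $\tau_n(f_n)^2=o(n^{-r})$. Suppose that $v_n(x):=\sigma^2_{\lceil nx\rceil}$ converges to $v$ in $L^1$, and that
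$$\frac1n\sum_tE\big[\varepsilon_t^2;\ |\varepsilon_t|>\delta n^{r/2}\big]\to0\quad\text{for every }\delta>0.\tag{1}$$
Then
$$E\|\hat f-f_n\|^2\le R_n(v)+o(n^{-r}).$$
The same statement holds along any subsequence of sample sizes.

Now let $D$ be a compact interval with nonempty interior, and let $h:D\to[0,\infty)$ be continuous. A *mean–variance model* specifies laws $P_{n,t,u}$, $u\in D$, with mean $u$ and variance $h(u)$, whose squared centred variables are uniformly integrable. The data are $X_t\sim P_{n,t,f(t/n)}$.

An *exponential model* is the special case of a natural exponential family whose open mean domain contains $D$. Another example is $X_t=f(t/n)+h(f(t/n))^{1/2}\zeta_t$, with any i.i.d. centred $\zeta_t$ of variance one.

**Theorem 3.** Consider a mean–variance model. The infima below range over all estimators, including those that know the model and the function class.

**(a) Uniform bound.** Let $\mathcal F$ be a well-sampled class of functions $f:[0,1]\to D$ with $[f]\le C$. Uniformly over $f\in\mathcal F$,
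$$E\|\hat f-f\|^2\le R_n(h\circ f)+o(n^{-r}).$$

**(b) Local minimaxity.** Let $f_0$ be continuous, with values in the interior of $D$ and $h\circ f_0>0$. Assume $[f_0]_\ell\to0$ as $\ell\to\infty$ and $\tau_n(f_0)^2=o(n^{-r})$; both hold for finite wavelet sums. Put
$$\mathcal N_n=\Big\{f:\ [f-f_0]\le C,\ \ \sup|f-f_0|\le\tfrac1{\log n},\ \ \tau_n(f-f_0)^2\le\tfrac{n^{-r}}{\log n}\Big\}.$$
Then
$$\sup_{\mathcal N_n}E\|\hat f-f\|^2\le(1+o(1))R_n(h\circ f_0).$$
In every exponential model,
$$\inf_{\tilde f}\sup_{\mathcal N_n}E\|\tilde f-f\|^2\ge(1-o(1))R_n(h\circ f_0).\tag{2}$$
For every continuous $h$ and every such $f_0$, there is also a mean–variance model with variance function $h$ in which (2) holds.

**(c) Global minimaxity.** Let $\mathcal F$ be either of these classes:

* all continuous $f:[0,1]\to D$ with $[f]\le C$, where $m>1/p$;
* all $f:[0,1]\to D$ with $[f]\le C$ and total variation at most $V>0$, where $m>1$.

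In every exponential model,
$$\sup_{\mathcal F}E\|\hat f-f\|^2\ \sim\ \inf_{\tilde f}\sup_{\mathcal F}E\|\tilde f-f\|^2\ \sim\ R_n(\max\nolimits_Dh).$$

Assumptions 1–3 of [8], with constants uniform over the class, imply the noise and sampling hypotheses of (a).

The next proposition shows how the variance profile enters the risk.

**Proposition.** Let $p=q$. Let $A_-$ and $A_+$ be the infimum and supremum of $\Gamma(z,1)/z^{2-2r}$ over $z>0$. Then $0<A_-\le A_+<\infty$ and
$$A_-\,C^{2-2r}\big(\|v\|_{m/s}/n\big)^r\le R_n(v)\le A_+\,C^{2-2r}\big(\|v\|_{m/s}/n\big)^r .$$

The effective variance is therefore the $L^{m/s}$ mean of $h\circ f$. For $p=2$ this is the average variance, as in [7, 9]. As $s\downarrow0$ it approaches the largest variance.

## 3. Proof of Theorem 1

Let $\mu_{jk}=\sqrt n\,\theta_{jk}$ for $j<J$, and write $\tau=\tau_n(f)$. Define
$$j_*=\Big\lfloor\frac{\log_2n}{2m+1}\Big\rfloor,\qquad M=2^{j_*},\qquad C_n=C\sqrt n\,M^{-(m+1/2)}\in[C,2^{m+1/2}C].$$
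Then $M/n\asymp n^{-r}$. We always write $j=j_*+l$.

Put $a_l^{(n)}=2^{-j/p}\|\mu_j\|_p$. The definitions give
$$2^{l(m+1/2)}a_l^{(n)}=(C_n/C)\,2^{js}\|\theta_j\|_p.\tag{3}$$

Bessel's inequality gives $\|Ta\|^2\le(n/N)\|a\|^2\le2K\|a\|^2$. Hence
$$\operatorname{Cov}Z\preceq2K\sigma^2I,\qquad \operatorname{Var}Y_{jk}^{B,\beta}\le2B\sigma^2.\tag{4}$$
Consider a step function whose value on each bin is an average of values of $f$ in that bin. Its $L^2$ distance from $f$ is at most $\tau$. Therefore
$$\|EZ-\mu\|^2\le n\tau^2,\qquad\|EY^{B,\beta}-\mu\|^2\le n\tau^2.\tag{5}$$

**Lemma 1.** For every random vector $\tilde\mu$ taking values in $\mathcal V$,
$$nE\|\hat f-f\|^2\le E\|\tilde\mu-\mu\|^2+cn\tau^2+cK^5 .$$

*Proof.* By Pythagoras,
$$\|\Pi_{\mathcal V}Z-\mu\|^2=\operatorname{dist}(\mu,\mathcal V)^2+\|\Pi_{\mathcal V}(Z-\mu)\|^2.$$
The space $\mathcal V$ is independent of $Z$. By (4) and (5), the last term has conditional mean at most $n\tau^2+2K\sigma^2\dim\mathcal V$.

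For the remaining levels, (W2) gives
$$|f(x)-\Pi_Jf(x)|\le c\sup_{|y-x|\le c2^{-J}}|f(y)-f(x)|.$$
Since $N2^{-J}\to0$, it follows that $\|f-\Pi_Jf\|\le c\tau$. ∎

It thus suffices to exhibit a good element of $\mathcal V$. We may use the unknown parameters in choosing it.

**Lemma 2.** For real $u,e$ and $\lambda>0$,
$$\big((u+e)\mathbf 1\{|u+e|>\lambda\}-u\big)^2\le9\min(u^2,\lambda^2)+9e^2\mathbf 1\{|e|>\lambda/2\}.$$

*Proof.* If $|e|>\lambda/2$, the error is at most $|e|+\lambda\le3|e|$. Suppose $|e|\le\lambda/2$. If $|u+e|>\lambda$, the error is $|e|\le\min(|u|,\lambda)$. Otherwise it is $|u|\le3\lambda/2$. ∎

Put
$$\bar p=\min(p,2),\qquad\kappa=\bar p(m+\tfrac12)-1,\qquad\gamma=\min(1,\kappa/4),\qquad\lambda_l=2^{\lceil\gamma l\rceil}.$$
Since $s>0$, we have $\kappa>0$. Fix a power of two $B$ with $\gamma(B-2)\ge2$. For $l\ge1$,
$$\min(u^2,\lambda_l^2)\le\lambda_l^2|u|^{\bar p},\qquad 2^l\big(\lambda_l^2\,2^{-l(1+\kappa)}+\lambda_l^{2-B}\big)\le c2^{-\gamma l}.\tag{6}$$

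**Lemma 3.** Fix $\ell$ and an integer $L\ge0$, and suppose $[f]_\ell\le C$. Set
$$\tilde\mu_{jk}=Y_{jk}\quad(l\le-L),\qquad\tilde\mu_{jk}=Y^B_{jk}\mathbf 1\{|Y^B_{jk}|>\lambda_l\}\quad(l>L,\ j<J).$$
For large $n$, each of these level vectors lies in $\mathcal V$, and their total risk satisfies
$$\sum_jE\|\tilde\mu_j-\mu_j\|^2\le cM2^{-\gamma L}+cn\tau^2.$$

*Proof.* The vectors lie in $\mathcal V$ because $B\le K$ and $\lceil\gamma l\rceil\le J\le K$. By (4) and (5), the levels $l\le-L$ contribute at most $cM2^{-L}+n\tau^2$.

For $l>L$, put
$$e_{jk}=Y^B_{jk}-\mu_{jk},\qquad d_{jk}=\max_\beta|EY^{B,\beta}_{jk}-\mu_{jk}|,\qquad\xi_{jk}=(|e_{jk}|-d_{jk})_+.$$
By (5), $\sum_{j,k}d_{jk}^2\le Bn\tau^2$.

If $\xi_{jk}>z>0$, at least $B/2$ of the independent variables $Y_{jk}^{B,\beta}$ differ from their means by more than $z$. Chebyshev's inequality gives
$$P(\xi_{jk}>z)\le2^B(2B\sigma^2/z^2)^{B/2}=cz^{-B}.$$
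Since $|e_{jk}|\le2\max(d_{jk},\xi_{jk})$,
$$E[e_{jk}^2;\,|e_{jk}|>\lambda_l/2]\le4d_{jk}^2+4E[\xi_{jk}^2;\,\xi_{jk}>\lambda_l/4]\le4d_{jk}^2+c\lambda_l^{2-B}.$$
By (3),
$$2^{-j}\sum_k|\mu_{jk}|^{\bar p}\le(a_l^{(n)})^{\bar p}\le c2^{-l(1+\kappa)}.$$
Lemma 2 and (6) now bound the risk at level $j$ by $cM2^{-\gamma l}+c\sum_kd_{jk}^2$. Sum over $l>L$. ∎

Theorem 1 follows from Lemma 1 and Lemma 3 with $L=0$, because $K^5=o(M)$. ∎

## 4. The Gaussian benchmark

Let $\mathcal G$ be the set of compactly supported, continuous, piecewise linear functions with finitely many knots, all dyadic rationals. The rule $y\mapsto y+g(y)$ has Gaussian risk
$$Q_g(u,w)=E\{\sqrt w\,G+g(u+\sqrt w\,G)\}^2 .$$

**Lemma 4.** For every $\eta>0$ there is $c_\eta$, depending only on $\eta$ and $\sigma$, with the following property. For every law $\pi$ and every $w\in[0,2\sigma^2]$, some $g\in\mathcal G$ satisfies
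$$\int Q_g(u,w)\,\pi(du)\le b(\pi,w)+\eta\tag{7}$$
and, for all $u,u'\in\mathbb R$ and $w'\in[0,2\sigma^2]$,
$$|Q_g(u,w)-Q_g(u',w')|\le c_\eta\{\min(1,|u-u'|)+|w-w'|\}.\tag{8}$$

*Proof.* If $w\le\eta$, take $g=0$. Otherwise let $S=U+\sqrt wG$ and $g_0(S)=-E[\sqrt wG\mid S]$. By orthogonality,
$$\int Q_g(u,w)\,\pi(du)=b(\pi,w)+E\{g(S)-g_0(S)\}^2.$$
Jensen's inequality gives $Eg_0(S)^4\le12\sigma^4$. Hence clipping $g_0$ to $[-H,H]$ changes it by at most $12\sigma^4/H^2$ in mean square. Choose $H=H(\eta,\sigma)$ to make this at most $\eta/4$.

The clipped function can be approximated in $L^2$ of the law of $S$ by compactly supported continuous functions bounded by $H$. By interpolation, it can therefore be approximated by members of $\mathcal G$ bounded by $H$. This gives (7) with $|g|\le H$.

Write $\varphi_{w'}$ for the $N(0,w')$ density. For $w'>0$,
$$Q_g(u,w')=\int(y-u+g(y))^2\varphi_{w'}(y-u)\,dy.$$
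Differentiating under the integral bounds both partial derivatives on $\mathbb R\times[\eta/2,2\sigma^2]$ in terms of $\eta,\sigma,H$ alone. Also $0\le Q_g\le(\sqrt2\sigma+H)^2$ for all $w'\le2\sigma^2$. These facts prove (8) for $w'\ge\eta/2$. For $w'<\eta/2$, boundedness suffices, since then $|w-w'|\ge\eta/2$. ∎

Consequently, for any coupling of $U\sim\pi$ and $U'\sim\pi'$,
$$|b(\pi,w)-b(\pi',w')|\le\eta+c_\eta\{E\min(1,|U-U'|)+|w-w'|\}.\tag{9}$$

Call a family *finite* if all its laws have finite support and $\pi_{l,x}=\delta_0$ for all but finitely many $l$.

**Lemma 5.**

1. $\Gamma(C,v)$ is finite and is the supremum over finite $C$-admissible families. It is positive unless $v=0$ almost everywhere.
2. $\Gamma$ is nondecreasing in both arguments and continuous in $C$. On $\{0\le v\le\sigma^2\}$ it is uniformly continuous in the $L^1$ norm, uniformly over bounded $C$.
3. $\Gamma(2^{m+1/2}C,v)=2\Gamma(C,v)$. In particular, $R_n(v)=(M/n)\,\Gamma(C_n,v)$.

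*Proof.* Since $b\le\sigma^2$, the levels $l\le-L$ contribute at most $c2^{-L}$ to the value of an admissible family. For $l>L$, bound $b$ by the risk of thresholding at $\lambda_l$. Lemma 2 gives
$$b(\pi,w)\le9\lambda_l^2\int|u|^{\bar p}\,d\pi+c\lambda_l^{2-B}.$$
By (6), the levels outside $-L<l\le L$ contribute at most $c2^{-\gamma L}$ in total, uniformly over bounded $C$.

This proves finiteness. Applying (9) to the remaining levels proves uniform continuity in $v$.

To obtain a finite family, put $\delta_0$ on the outer levels. On the others, clip each variable and round it towards zero on a fine grid. Admissibility is preserved, and by (9) the loss in value can be made arbitrarily small. A two-point law at one level gives positivity.

The function $b(\pi,w)$ is nondecreasing in $w$, since one may add independent noise. Write $\rho\pi$ for the law of $\rho U$. For $0<\rho\le1$,
$$b(\rho\pi,w)=\rho^2b(\pi,w/\rho^2)\ge\rho^2b(\pi,w).$$
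Thus $\rho^2\Gamma(C,v)\le\Gamma(\rho C,v)\le\Gamma(C,v)$, which gives continuity in $C$. Part 3 follows by shifting the index $l$. ∎

## 5. Proof of Theorem 2

Suppose the conclusion fails. By Lemma 5, there is a subsequence on which $C_n\to C_\infty$ and
$$\liminf\ (n/M)\,E\|\hat f-f_n\|^2>\Gamma(C_\infty,v).\tag{10}$$

Fix $L\ge1$, $\eta>0$ and a finite dyadic partition $\mathcal A$. Let $\bar v$ equal the average $\bar v_A$ of $v$ on each $A\in\mathcal A$. Use Lemma 3 on the outer levels. It remains to treat the central levels $-L<l\le L$.

**Step 1: choice of rules.** Let $\pi^n_{l,A}$ be the empirical law of $\{\mu_{jk}:x_{jk}\in A\}$. By (3), these laws are tight. Pass to a subsequence on which each converges weakly to a law $\pi_{l,A}$.

Put $\pi_{l,x}=\pi_{l,A}$ for $x\in A$, and use $\delta_0$ on the outer levels. The $L^p$ norm is lower semicontinuous under weak convergence, including for $p=\infty$. By (3), this family is $C_\infty$-admissible.

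Apply Lemma 4 to $(\pi_{l,A},\bar v_A)$ to obtain $g_{l,A}\in\mathcal G$. Set
$$\tilde\mu_{jk}=Y_{jk}+g_{l,A}(Y_{jk}),\qquad x_{jk}\in A .$$
There are finitely many $g_{l,A}$, and they do not depend on $n$. For large $n$, each is a linear combination of the functions $(1-|Ky-i|)_+$, and each $A$ is a union of dyadic intervals of length $1/K$. Hence $\tilde\mu\in\mathcal V$.

Fix a central level. Write $\operatorname{av}_k$ for $2^{-j}\sum_k$, and $g_k$ for the function $g_{l,A}$ used at position $k$.

**Step 2: variances.** Write $Y_{jk}=\mu_{jk}+d_k+\xi_k$, where $d_k$ is the bias and $\xi_k=\sum_t\omega_{kt}\varepsilon_t$. Here $\omega_{kt}=\sqrt nK^{-1}\int_{I_i}\psi_{jk}$ if $t/n$ is a training point in $I_i$, and $\omega_{kt}=0$ otherwise. By (5), $\operatorname{av}_kd_k^2\to0$.

By Cauchy–Schwarz and $\sum_k\psi_{jk}^2\le c2^j$,
$$\sum_k\omega_{kt}^2\le c2^j/n.\tag{11}$$
Let $\bar\psi_{jk}$ be $\psi_{jk}$ averaged on each bin. By (W1), $\|\psi_{jk}-\bar\psi_{jk}\|\le c2^j/N\to0$. Therefore, uniformly in $k$,
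$$\sum_t\omega_{kt}^2=\frac n{NK}\|\bar\psi_{jk}\|^2\to1.\tag{12}$$

Put $w_k=\operatorname{Var}\xi_k\le2\sigma^2$. For all but $O(1)$ indices $k$, every interval $((t-1)/n,t/n)$ with $\omega_{kt}\ne0$ lies in the cell of $\mathcal A$ containing $x_{jk}$. For those $k$, (12) gives
$$|w_k-\bar v(x_{jk})|\le\sum_t\omega_{kt}^2\;n\!\int_{(t-1)/n}^{t/n}|v_n-\bar v|+o(1).$$
Average over $k$ and use (11):
$$\operatorname{av}_k|w_k-\bar v(x_{jk})|\le c\|v-\bar v\|_1+o(1).\tag{13}$$

**Step 3: normal approximation.** Define
$$\mathcal L_k(\delta)=\sum_tE[\omega_{kt}^2\varepsilon_t^2;\ |\omega_{kt}\varepsilon_t|>\delta].$$
By (11), $\max_{k,t}|\omega_{kt}|=O(n^{-r/2})$. Thus (11) and (1) give $\operatorname{av}_k\mathcal L_k(\delta)\to0$ for every $\delta>0$.

Let $W_k$ be the quadratic Wasserstein distance between the law of $\xi_k$ and $N(0,w_k)$. For every $\epsilon>0$ there is $\delta>0$ such that $\mathcal L_k(\delta)\le\delta$ implies $W_k\le\epsilon$. Otherwise we could take counterexamples with $\delta\to0$ and convergent variances. The Lindeberg–Feller theorem would give weak convergence to the normal law with the limiting variance, trivially so if that variance is zero. Weak convergence together with convergence of second moments implies Wasserstein convergence, a contradiction.

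Since $W_k^2\le8\sigma^2$, Markov's inequality now gives $\operatorname{av}_kW_k^2\to0$.

The maps $z\mapsto z+g_k(\mu_{jk}+z)$ have a common Lipschitz constant $c'$, independent of $n$. Coupling $\xi_k$ with $\sqrt{w_k}\,G$ gives
$$\{E(\tilde\mu_{jk}-\mu_{jk})^2\}^{1/2}\le Q_{g_k}(\mu_{jk},w_k)^{1/2}+c'(|d_k|+W_k).$$
The functions $Q_{g_k}$ are uniformly bounded, so
$$\operatorname{av}_kE(\tilde\mu_{jk}-\mu_{jk})^2\le\operatorname{av}_kQ_{g_k}(\mu_{jk},w_k)+o(1).$$

**Step 4: conclusion.** By (8) and (13), the last average is at most
$$\sum_A|A|\int Q_{g_{l,A}}(u,\bar v_A)\,\pi^n_{l,A}(du)+cc_\eta\|v-\bar v\|_1+o(1).$$
The integrands are bounded and continuous. Take the weak limit, apply (7), and then use (9) to replace $\bar v$ by $v$:
$$\limsup\ \operatorname{av}_kE(\tilde\mu_{jk}-\mu_{jk})^2\le\int_0^1b(\pi_{l,x},v(x))\,dx+2\eta+cc_\eta\|v-\bar v\|_1 .$$
Multiply by $2^l$ and sum over the central levels. Lemmas 1 and 3 give
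$$\limsup\frac nME\|\hat f-f_n\|^2\le\Gamma(C_\infty,v)+c2^{-\gamma L}+2^{L+1}\big(2\eta+cc_\eta\|v-\bar v\|_1\big).$$
Choose first $L$ large, then $\eta$ small, and then $\mathcal A$ fine. This order is legitimate because $c_\eta$ does not depend on $\mathcal A$. The error terms become arbitrarily small, contradicting (10). ∎

## 6. The lower bound

The next lemma does not require $s>0$.

**Lemma 6.** Let $f_0$ be continuous, with values in the interior of $D$ and $v=h\circ f_0>0$. Suppose the data follow either

* (i) an exponential model with variance function $h$; or
* (ii) $X_t\sim N(f(t/n),w_{nt})$, where $w_{nt}$ does not depend on $f$ and $\max_t|w_{nt}-v(t/n)|\to0$.

Take a subsequence with $C_n\to C_\infty$, and a finite family that is $C'$-admissible for some $C'<C_\infty$. There is a constant $c'$ such that the classes
$$\mathcal N_n'=\{f:\ [f-f_0]\le C,\ \ \sup|f-f_0|\le c'\sqrt{M/n},\ \ \operatorname{Lip}(f-f_0)\le c'M\sqrt{M/n}\}$$
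satisfy
$$\liminf\frac nM\inf_{\tilde f}\sup_{\mathcal N'_n}E\|\tilde f-f\|^2\ge\sum_l2^l\int_0^1b(\pi_{l,x},v(x))\,dx .$$

*Proof.* **The prior.** On the finitely many nontrivial levels, draw independent $U_{jk}\sim\pi_{l,x_{jk}}$. These variables lie in a fixed interval $[-H,H]$. Put
$$f=f_0+n^{-1/2}\sum_{j,k}U_{jk}\psi_{jk}.$$
By (W1), the last two conditions defining $\mathcal N_n'$ always hold for a suitable $c'$.

For $p<\infty$, the weak law of large numbers gives $2^{-j/p}\|U_j\|_p\to a_l$ in probability. For $p=\infty$, we have $\|U_j\|_\infty\le a_l$. By (3), applied to $f-f_0$, it follows that $P(f\in\mathcal N'_n)\to1$.

Given $\tilde f$, let $\tilde U_{jk}$ be $\sqrt n\langle\tilde f-f_0,\psi_{jk}\rangle$ clipped to $[-H,H]$. The loss $\Delta=\sum(\tilde U_{jk}-U_{jk})^2$ is at most $n\|\tilde f-f\|^2$ and is deterministically $O(M)$. Hence
$$n\sup_{\mathcal N_n'}E\|\tilde f-f\|^2\ge E\Delta-o(M),\tag{14}$$
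where the expectation on the right includes the prior.

**One coefficient.** Reveal all the $U$'s except $U_{jk}$. This can only reduce the Bayes risk for $U_{jk}$. We claim that the conditional Bayes risk is at least
$$b(\pi_{l,x_{jk}},v(x_{jk}))-o(1),\tag{15}$$
uniformly in $(j,k)$ and in the revealed values.

Only finitely many laws occur. By compactness and (9), it suffices to prove the claim along sequences with $\pi_{l,x_{jk}}=\pi$ fixed and $x_{jk}\to x$. Put $w=v(x)$.

The conditional means are $z_t+U_{jk}e_t$, where $e_t=n^{-1/2}\psi_{jk}(t/n)$ and $\max_t|z_t-f_0(t/n)|\to0$. By (W1), $\max_t|e_t|\to0$ and $\sum_te_t^2\to1$.

In both models, the derivative of the log density with respect to the mean $z$ is $(X_t-z)/h_t(z)$. Here $h_t=h$ in (i) and $h_t\equiv w_{nt}$ in (ii). Thus the likelihood ratio of $U_{jk}=u$ against $U_{jk}=0$ satisfies
$$\log\Lambda_n(u)=\sum_t\int_{z_t}^{z_t+ue_t}\frac{X_t-z}{h_t(z)}\,dz .$$
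In the nonzero terms, $h_t(z)\to w$ uniformly. Under $U_{jk}=0$, therefore,
$$\log\Lambda_n(u)=\frac uw\sum_te_t(X_t-z_t)-\frac{u^2}{2w}+o_P(1),$$
since the remainder has vanishing mean and variance.

Third absolute moments are uniformly bounded. By Lyapunov's theorem, $\sum_te_t(X_t-z_t)\Rightarrow N(0,w)$. So the finite vector $(\Lambda_n(u))_{u\in\operatorname{supp}\pi}$ converges in law to the vector of likelihood ratios of $N(u,w)$ against $N(0,w)$.

The conditional Bayes risk equals $E_0\Phi(\Lambda_n)$, where $E_0$ is expectation under $U_{jk}=0$ and
$$\Phi(\Lambda)=\min_{|y|\le H}\sum_u\pi(\{u\})\Lambda(u)(y-u)^2.$$
The function $\Phi$ is continuous and nonnegative. Fatou's lemma for weak convergence gives $\liminf E_0\Phi(\Lambda_n)\ge b(\pi,w)$. This proves (15).

Finally, sum (15) over $(j,k)$ and divide by $M$. The resulting Riemann sums converge to the value of the family. Apply (14). ∎

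## 7. Remaining proofs

Put $s'=\min(m,s)>0$. Comparing $\ell^p$ norms shows that $[f]\le C$ implies
$$\|\theta_j\|_2\le C2^{-js'}\qquad(j\ge j_0).\tag{16}$$

**Lemma 7.** A class of uniformly bounded total variation is well sampled. If $m>1/p$, so is a uniformly bounded class of continuous functions with $[f]\le C$.

*Proof.* Put $\delta=1/N\asymp(\log n)/n$. If $f$ has variation at most $V$, its variation on $(x-\delta,x+\delta)$ is at most $V$ and has integral at most $2\delta V$. Hence $\tau_n(f)^2\le2\delta V^2=o(n^{-r})$.

Now let $m>1/p$; here constants may also depend on the uniform bound. Write $f=\sum_jf_j$ by levels. The series converges uniformly, so $\tau_n(f)\le\sum_j\tau_n(f_j)$. The scaling level contributes $O(\delta)$. If $2^j\delta\le1$, then (W1) and (16) give
$$\tau_n(f_j)\le c2^j\delta\|\theta_j\|_2\le c\delta\,2^{j(1-s')}.$$
If $2^j\delta>1$, the supremum defining $\tau_n(f_j)$ is at most
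$$c2^{j/2}\max\{|\theta_{jk}|:|x_{jk}-x|\le c\delta\}.$$
Take its $L^{p'}$ norm, where $p'=\max(p,2)$. This gives
$$\tau_n(f_j)\le c2^{j/2}\delta^{1/p'}\|\theta_j\|_{p'}\le c\delta^{1/p'}2^{-j(m-1/p)}.$$
Summing yields $\tau_n(f)\le c\delta^{\min(s',1)}\log(1/\delta)$. Finally, $2\min(s',1)>r$, because $2m>r$ and $2s>1$. ∎

### Proof of Theorem 3

Uniform integrability implies (1).

**(a)** Take any sequence $f_n\in\mathcal F$. By boundedness and (16), every subsequence has a further subsequence converging in $L^2$ to some $f$ with values in $D$.

The step functions $f_n(\lceil nx\rceil/n)$ lie within $L^2$ distance $\tau_n(f_n)$ of $f_n$, so they have the same limit. Since $h$ is bounded and uniformly continuous, both $v_n$ and $h\circ f_n$ converge to $h\circ f$ in $L^1$. Theorem 2 and Lemma 5 give the asserted bound along this subsequence. As the sequence was arbitrary, the bound is uniform.

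**(b), upper bound.** Take $f_n\in\mathcal N_n$. Then $v_n\to h\circ f_0$ uniformly, and $\tau_n(f_n)^2=o(n^{-r})$. With $\nu=\min(1,p,q)$,
$$[f_n]_\ell^\nu\le C^\nu+[f_0]_\ell^\nu.$$
Theorem 2 therefore applies with any radius larger than $C$. Let that radius decrease to $C$ and use Lemma 5.

**(b), lower bound.** On $\mathcal N_n'$ we have $\tau_n(f-f_0)\le c'(M/N)\sqrt{M/n}$, and $M/N$ decays polynomially. Hence $\mathcal N_n'\subset\mathcal N_n$ for large $n$. Every subsequence has a further subsequence on which $C_n$ converges. On it, the values in Lemma 6 can be taken arbitrarily close to $\Gamma(C_\infty,h\circ f_0)$, by Lemma 5. This proves (2) for exponential models.

For an arbitrary continuous $h$, put
$$w_{nt}=\min\{h(u):u\in D,\ |u-f_0(t/n)|\le1/\log n\}.$$
For $u$ in this range, let $P_{n,t,u}$ be the law of
$$u+\sqrt{w_{nt}}\,G+\sqrt{h(u)-w_{nt}}\;\zeta.$$
Here $\zeta$ is independent of $G$, equals each of $\pm n$ with probability $1/(2n^2)$, and is zero otherwise. For all other $u$, use $N(u,h(u))$.

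These laws have mean $u$ and variance $h(u)$. The last summand is bounded for each $n$, and its second moment tends to zero uniformly. The squared errors are therefore uniformly integrable.

Under the prior of Lemma 6, the data can be coupled to agree with model (ii) with probability at least $1-1/n$. Since $\Delta=O(M)$, this changes the right side of (14) by $o(M)$. Thus (2) holds here too.

**(c)** The upper bound follows from (a), Lemma 7 and monotonicity of $R_n$.

For the lower bound, apply Lemma 6 with $f_0\equiv u_0$ in the interior of $D$. Then $[f]=[f-f_0]$, and all members of $\mathcal N_n'$ are continuous. If $m>1$, their total variation is $O(M^{3/2}n^{-1/2})=o(1)$. In both cases $\mathcal N_n'\subset\mathcal F$ for large $n$. The minimax risk is therefore at least $(1-o(1))R_n(h(u_0))$. Let $h(u_0)$ approach $\max_Dh$ and use Lemma 5. ∎

### Proof of the Proposition

Put $\alpha=2-2r=1/(m+\frac12)$. Then $\alpha<p$, since $s>0$. By Lemma 5, $\Gamma(z,1)/z^\alpha$ is positive, continuous and periodic in $\log z$. Hence $0<A_-\le A_+<\infty$.

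For a constant $w>0$, scaling gives
$$\Gamma(z,w)=w\,\Gamma(z/\sqrt w,1)\in[A_-z^\alpha w^r,\ A_+z^\alpha w^r].$$
Suppose $v$ takes the value $v_A$ on each cell $A$ of a dyadic partition. Since $p=q$, both the constraint and the value split over cells:
$$\Gamma(z,v)=\sup\Big\{\sum_A|A|\,\Gamma(z_A,v_A):\ \sum_A|A|z_A^p\le z^p\Big\}.$$
For $p=\infty$ the constraint is $\max_Az_A\le z$.

We have $r/(1-\alpha/p)=m/s$. By Hölder's inequality and its equality case, the supremum of $\sum_A|A|z_A^\alpha v_A^r$ under this constraint is $z^\alpha\|v\|_{m/s}^r$. Take $z=C\sqrt n$ and divide by $n$. General $v$ follows by $L^1$ approximation and Lemma 5. ∎

### The condition $s>0$ cannot be relaxed

Suppose $s\le0$, so that $p<2$. Take $f_0$ constant in an exponential model, so that $v\equiv w>0$. At a single level $l$, use the law
$$\pi=(1-\epsilon)\delta_0+\epsilon\delta_u,\qquad\text{where}\quad\epsilon u^p2^{l(m+1/2)p}=(C/2)^p .$$
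For fixed $u>0$ and $l\to\infty$, we have $\epsilon\to0$. By dominated convergence,
$$b(\pi,w)=\epsilon u^2\int\frac{(1-\epsilon)\varphi_w(y)\,\varphi_w(y-u)}{(1-\epsilon)\varphi_w(y)+\epsilon\varphi_w(y-u)}\,dy\sim\epsilon u^2 .$$
The value of this family is asymptotic to $(C/2)^pu^{2-p}2^{-lsp}$. It can be made arbitrarily large by choosing $u$ and then $l$ large. By Lemma 6, $n^r$ times the minimax risk tends to infinity. For $m>1$ this remains true under a bound on total variation, as in the proof of Theorem 3(c).

For $m\le1$, a bound on total variation alone gives $\|\theta_j\|_1=O(2^{-j/2})$, by (W1) and $\int\psi_{jk}=0$. Theorem 1 with parameters $(1,1,\infty)$ then gives risk $O(n^{-2/3})=O(n^{-r})$, whatever the sign of $s$.

Thus, on the bounded-variation Besov classes of [8], $\hat f$ attains the rate $n^{-r}$ whenever $s>0$ or $m\le1$. In all remaining cases no estimator attains it, even in a known exponential model.
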